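\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pd}{\partial}
\newcommand{\wt}{\langle t\rangle}

\begin{document}
\title{\bf A short proof of Shibata's theorem on compressible viscous flows
in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
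\maketitle

\begin{abstract}
Shibata proved that the barotropic compressible Navier-Stokes equations in a three
dimensional exterior domain with non-slip boundary condition are globally well-posed
for small data in a time weighted maximal regularity class, $L_p$ in time and
$L_2\cap L_6$ in space. His proof rests on two substantial theories for the linearized
system: $\mathcal R$-bounded solution operators and $L_p$-$L_q$ decay estimates.
We give a proof which needs neither. Starting from classical regularity results for
the Lam\'e operator and the stationary Stokes equations, we obtain the global linear
estimate from two energy identities, an ordinary differential equation for the density,
and Fourier splitting. One argument covers all $1<p\le2$, and uniqueness holds in the
whole regularity class.
\end{abstract}
{\small Key words and phrases. Compressible Navier-Stokes equations, exterior domain,
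global well-posedness, maximal regularity, energy method, Fourier splitting}

\section{Introduction}

The global theory of compressible viscous flows outside an obstacle begins with
Matsumura and Nishida \cite{MN}, who treated small $H^3$ perturbations of a state at
rest. Enomoto and Shibata \cite{ES2} lowered $H^3$ to $H^2$, and Shibata \cite{S}
reached a maximal regularity class in which only one derivative of the density and two
derivatives of the velocity appear. Our purpose is to give a simpler proof of this last
result.

Let $\Omega\subset\BR^3$ be an exterior domain with compact $C^2$ boundary $\Gamma$.
The density $\rho$ and the velocity $\bv$ obey
\begin{equation}\label{NS}\begin{aligned}
\pd_t\rho+\dv(\rho\bv)&=0&\quad&\text{in $\Omega\times(0,T)$},\\
\rho(\pd_t\bv+\bv\cdot\nabla\bv)-L\bv+\nabla\fp(\rho)&=0&&\text{in $\Omega\times(0,T)$},\\
\bv|_\Gamma=0,\qquad(\rho,\bv)|_{t=0}&=(\rho_*+\theta_0,\bv_0).
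\end{aligned}\end{equation}
Here $\rho_*>0$ is a constant, $\fp$ is smooth on $(0,\infty)$ with $\fp'>0$, and
$$L\bv={\rm Div}\,\bigl(\mu(\nabla\bv+(\nabla\bv)^\top)+\nu\dv\bv\,\bI\bigr)
=\mu\Delta\bv+\kappa\nabla\dv\bv,\qquad\mu>0,\quad\kappa=\mu+\nu>0.$$
Function spaces are taken over $\Omega$ unless another set is indicated. We put
$$Z=L_2\cap L_6,\qquad Y=H^1_2\cap H^1_6,\qquad
H^{\ell,m}_q=H^\ell_q\times H^m_q,\qquad\wt=(1+t^2)^{1/2},$$
and use the same symbols for spaces of vectors and matrices. We seek
$\rho=\rho_*+\theta$ and $\bv$ in the class
\begin{equation}\label{class}\begin{aligned}
\theta&\in H^1_p((0,T),Z)\cap L_p((0,T),Y),\\
\bv&\in H^1_p((0,T),Z)\cap L_p((0,T),H^2_2\cap H^2_6).
\end{aligned}\end{equation}
For a fixed $\sigma\in(0,1/6)$, their size is measured by
\begin{align*}
\CE_T(\theta,\bv)&=\|\wt^b(\theta,\bv)\|_{L_\infty((0,T),Z)}
+\|\wt^b\nabla(\theta,\bv)\|_{L_p((0,T),H^{0,1}_2\cap H^{0,1}_{2+\sigma})}\\
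&\quad+\|\wt^b(\theta,\bv)\|_{L_p((0,T),H^{1,2}_6)}
+\|\wt^b\pd_t(\theta,\bv)\|_{L_p((0,T),Z)}.
\end{align*}

\begin{thm}[\cite{S}]\label{thm:S}
Let $0<\sigma<1/6$ and $1/r=1/2+1/(2+\sigma)$. Let
$$(p,b)=\Bigl(2,\frac{3-\sigma}{2(2+\sigma)}\Bigr)\quad\text{or}\quad
(p,b)=\Bigl(1+\sigma,\frac{1-\sigma}{2(2+\sigma)}\Bigr).$$
There is $\epsilon\in(0,1)$ with the following property. If $\bv_0|_\Gamma=0$ and
$$\sum_{q=2,2+\sigma,6}\bigl(\|\theta_0\|_{H^1_q}+\|\bv_0\|_{B^{2(1-1/p)}_{q,p}}\bigr)
+\|(\theta_0,\bv_0)\|_{H^{1,0}_r}\le\epsilon^2,$$
then for every $T\in(0,\infty)$ problem \eqref{NS} has a unique solution in the class
\eqref{class}, and $\CE_T(\theta,\bv)\le\epsilon$.
\end{thm}

\begin{remark}\label{rem:trace}
As usual, the Besov regularity and the compatibility condition together mean that
$\bv_0$ is taken in the trace space
$$D_{q,p}=\bigl(L_q,\{\bw\in H^2_q\mid\bw|_\Gamma=0\}\bigr)_{1-1/p,p}.$$
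With equivalent norms, this is $\{\bw\in B^{2(1-1/p)}_{q,p}\mid\bw|_\Gamma=0\}$ when
$2(1-1/p)>1/q$, and all of $B^{2(1-1/p)}_{q,p}$ when $2(1-1/p)<1/q$; see
\cite{DHP2,PS}. Equality occurs in Theorem \ref{thm:S} only for $(p,q)=(12/11,6)$.
There the Besov space has no boundary trace, and the hypothesis has to be read with
the space $D_{6,p}$ and its norm. This reading is forced by the conclusion, since every
solution satisfies $\|\bv_0\|_{D_{6,p}}\le C_T\CE_T(\theta,\bv)$ by the trace theorem.
\end{remark}

We shall prove the following more general statement.

\begin{thm}\label{thm:main}
Let
$$1<p\le2,\qquad1\le r<\frac65,\qquad\alpha=\frac32\Bigl(\frac1r-\frac12\Bigr),\qquad
0\le b<\alpha+\frac12-\frac1p,$$
and let $\CJ=(Y\cap L_r)\times(D_{2,p}\cap D_{6,p}\cap L_r)$. There are
$\epsilon_0,C>0$ such that, whenever $\|(\theta_0,\bv_0)\|_\CJ\le\epsilon_0$ and
$0<T<\infty$, problem \eqref{NS} has exactly one solution in the class \eqref{class},
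and $\CE_T(\theta,\bv)\le C\|(\theta_0,\bv_0)\|_\CJ$.
\end{thm}

To our knowledge, the only previous proof of Theorem \ref{thm:S} is the one in
\cite{S}. It combines the $\mathcal R$-bounded solution operators of \cite{ES1} for the
coupled linear system with the $L_p$-$L_q$ decay estimates of \cite{ES2}. The latter go
back to Kobayashi and Shibata \cite{KS} and require an analysis of the exterior
resolvent near the origin. Among later works, Danchin and Tolksdorf \cite{DT} obtain
global solutions of critical regularity in bounded domains, where the decay is
exponential, and Kuo and Shibata \cite{KuS} obtain local solutions in exterior domains
by maximal $L_1$ regularity. Decay in unbounded domains was studied with energy methods
by Deckelnick \cite{De}. The closest work to our low frequency argument is that of Liu,
Wu and Zhong \cite{LWZ} on $H^3$ solutions of the Navier-Stokes-Poisson system. They
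also cut the solution off near the obstacle and bound the errors by the dissipation,
and they obtain decay exponents below $1/8$. Here we need an exponent above $1/2$.

Sect.~2 states the result in Lagrange coordinates. Sect.~3 lists the classical facts
that we use and constructs the operator which damps the density. The nonlinear terms
are estimated in Sect.~4. Sect.~5 contains the global linear estimate and the fixed
point argument. We return to Euler coordinates in Sect.~6 and close with comments in
Sect.~7.

The idea is as follows. Let $U=(\eta,\bu)$ solve the linearized equations. Two energy
identities bound $\nabla\bu$ and $\pd_tU$ in $L_2$ of space-time. They give no such
bound for $U$, but they do for the difference $U^\sharp$ between $U$ and its running
time average. For $U^\sharp$ the mass equation becomes an exponentially stable ordinary
differential equation in $Y$, generated by the \emph{bounded} operator
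$-\dv L^{-1}\nabla$. This upgrades the energy estimate to a maximal regularity
estimate, which we apply to $t^\beta U$ with $1/2<\beta<\alpha$. Fourier splitting
absorbs the terms produced by the weight, and H\"older's inequality in time then gives
all the norms in $\CE_T$.

Several ingredients are borrowed. The fixed point scheme in Lagrange coordinates is
that of \cite{S}; see also Str\"ohmer \cite{St}. The multiplier $\pd_t\bu$ and the
recovery of $\nabla\eta$ from the stationary Stokes equations come from \cite{MN}.
Subtracting $L^{-1}\nabla\eta$ from the velocity is the device of Sun, Wang and Zhang
\cite{SWZ} and Haspot \cite{H}, and $\dv L^{-1}\nabla$ is a variant of the Cosserat
operator \cite{Mi}. Reducing a resolvent problem to a Lam\'e system with a complex
coefficient, or to the Stokes system at the origin, is familiar from \cite{ES1,DT}.
Fourier splitting is due to Schonbek \cite{Sch}.

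We finish with notation. We write $\|\cdot\|_q$ for the norm of $L_q$ and
$(\cdot,\cdot)$ for the inner product of $L_2$. Intersections and products of spaces
carry the sum of the norms, except that $\|\cdot\|_2$ is always the Hilbert norm. Let
\begin{gather*}
\dot H^1_0=\{\bw\in L_6\mid\nabla\bw\in L_2,\ \bw|_\Gamma=0\},\qquad X=Y\times Z,\\
\BE_s(T)=\{(\eta,\bu)\in H^1_s((0,T),X)\mid
\bu\in L_s((0,T),H^2_2\cap H^2_6),\ \bu|_\Gamma=0\}.
\end{gather*}
For $U=(\eta,\bu)$ we define the function of time
$$M_U=\|\pd_tU\|_X+\|\nabla\eta\|_Z+\|\nabla\bu\|_Y.$$
We use freely the embedding $Y\subset L_\infty$ and the Sobolev inequality
$\|h\|_6\le C\|\nabla h\|_2$, which holds for $h\in L_6$ without any boundary condition
\cite[Sect.~II.6]{G}. In particular,
\begin{equation}\label{sob}
\|U\|_{H^{1,2}_6}\le CM_U,\qquad\|U\|_X\le C(\|U\|_2+M_U).
\end{equation}
Constants denoted by $C$ do not depend on the length of the time interval unless a
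subscript says so.

\section{Lagrange coordinates and the result in Lagrangian form}

Let $c=\fp'(\rho_*)^{1/2}$. Passing to the variables $\rho/\rho_*$, $\bv/c$ and $ct$,
which multiplies $\mu$ and $\kappa$ by a positive constant, we may assume that
$\rho_*=\fp'(\rho_*)=1$. Given $U=(\eta,\bu)$, set
\begin{equation}\label{lag}
\Phi_t(y)=y+\int_0^t\bu(y,s)\,ds,\qquad\bk=\int_0^t\nabla\bu\,ds,\qquad
\nabla_\bk=(\bI+\bk)^{-1}\nabla,
\end{equation}
where $(\nabla\bu)_{ij}=\pd_iu_j$. Let $\dv_\bk$ and $L_\bk$ be the operators $\dv$ and
$L$ with $\nabla_\bk$ in place of $\nabla$. The substitution
$U=(\theta,\bv)\circ\Phi_t$, which is justified in Sect.~6, turns \eqref{NS} into
\begin{equation}\label{lin}\begin{aligned}
\pd_t\eta+\dv\bu&=f&\quad&\text{in $\Omega\times(0,T)$},\\
\pd_t\bu-L\bu+\nabla\eta&=\bg&&\text{in $\Omega\times(0,T)$},\\
\bu|_\Gamma=0,\qquad U|_{t=0}&=U_0=(\theta_0,\bv_0),
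\end{aligned}\end{equation}
where $F=(f,\bg)$ is equal to $\CN(U)=(f(U),\bg(U))$ with
\begin{equation}\label{non}\begin{aligned}
f(U)&=\dv\bu-(1+\eta)\dv_\bk\bu,\\
\bg(U)&=-\eta\,\pd_t\bu+(L_\bk-L)\bu+\nabla\eta-\fp'(1+\eta)\nabla_\bk\eta.
\end{aligned}\end{equation}

From now on $p,r,\alpha,b$ are as in Theorem \ref{thm:main}. Since $1/2<\alpha\le3/4$,
we can fix $\beta$ with
$$\max\Bigl(\frac12,\ b+\frac1p-\frac12\Bigr)<\beta<\alpha.$$
For a function $\phi$ of time put
$$[\phi]=\|\phi\|_{L_p(0,1)}+\|t^\beta\phi\|_{L_2(0,\infty)}.$$
The two lower bounds on $\beta$ and H\"older's inequality on $(1,\infty)$ give
\begin{equation}\label{holder}
\|\phi\|_{L_1(0,\infty)}+\|\wt^b\phi\|_{L_p(0,\infty)}\le C[\phi].
\end{equation}

\begin{thm}\label{thm:lag}
There are $\epsilon_0,C>0$ such that, if $\|U_0\|_\CJ\le\epsilon_0$, then problem
\eqref{lin} with $F=\CN(U)$ has a solution $U$ on $(0,\infty)$ satisfying
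$$\sup_{t>0}\wt^\beta\|U(t)\|_Z+[M_U]\le C\|U_0\|_\CJ.$$
For each $T<\infty$ it belongs to $\BE_p(T)$ and is the only solution in that space.
\end{thm}

\section{Solution operators for the Lam\'e and Stokes equations}

We rely on the following three classical facts.

\medskip\noindent
{\bf(A) Parabolic maximal regularity} (\cite[Theorem 8.2]{DHP1}, \cite{DHP2},
\cite[Chapter 6]{PS}). Let $1<s,q<\infty$ and let $\omega$ be large enough. For
$\bh\in L_s((0,T),L_q)$ and $\bw_0\in D_{q,s}$, the strongly parabolic problem
$$(\pd_t+\omega-L)\bw=\bh,\qquad\bw|_\Gamma=0,\qquad\bw|_{t=0}=\bw_0$$
has a unique solution in $H^1_s((0,T),L_q)\cap L_s((0,T),H^2_q)$. Its norm in this
space is at most $C(\|\bh\|_{L_s((0,T),L_q)}+\|\bw_0\|_{D_{q,s}})$.

\medskip\noindent
{\bf(B) Elliptic regularity in a bounded $C^2$ domain $G$} (\cite{ADN} and
\cite[Chapter 6]{Mo} for strongly elliptic systems, \cite{Ca} and \cite[Chapter IV]{G}
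for the Stokes system). Let $q\in\{2,6\}$ and ${\rm Re}\,\zeta\ge0$. Let
$\bw\in H^1_2(G)$ vanish on $\pd G$ and let $\pi\in L_2(G)$, both complex valued. Then
\begin{align*}
\|\bw\|_{H^2_q(G)}&\le C_\zeta\|\mu\Delta\bw+\zeta\nabla\dv\bw\|_{L_q(G)},\\
\|\bw\|_{H^2_q(G)}+\|\nabla\pi\|_{L_q(G)}
&\le C(\|\mu\Delta\bw-\nabla\pi\|_{L_q(G)}+\|\dv\bw\|_{H^1_q(G)}).
\end{align*}
Here and in Lemma \ref{lem:ell}, the left side is finite whenever the right side is.

\medskip\noindent
{\bf(C) The divergence equation} (\cite[Sect.~III.3]{G}). Every $h\in L_2$ is the
divergence of some $\bw\in\dot H^1_0$ with $\|\nabla\bw\|_2\le C\|h\|_2$.

\medskip
The next two lemmas are routine consequences of (A) and (B).

\begin{lem}\label{lem:loc}
Let $1<s<\infty$ and $T<\infty$. For $F\in L_s((0,T),X)$ and
$U_0\in Y\times(D_{2,s}\cap D_{6,s})$, problem \eqref{lin} has a unique solution in
$\BE_s(T)$, and
$$\sup_{t<T}\|U(t)\|_X+\|U\|_{\BE_s(T)}
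\le C_T\bigl(\|U_0\|_{Y\times(D_{2,s}\cap D_{6,s})}+\|F\|_{L_s((0,T),X)}\bigr),$$
where $C_T$ is nondecreasing in $T$.
\end{lem}

\begin{proof}
For data admissible for both $q=2$ and $q=6$, the two solutions in (A) coincide: test
the equation for their difference $\bw$ with $e^{-|x|}\bw$ and use Gronwall's
inequality. So (A) holds in $Z$. Substituting $\eta=\theta_0+\int_0^t(f-\dv\bu)$
reduces \eqref{lin} to
$$(\pd_t+\omega-L)\bu=\bg-\nabla\theta_0-\int_0^t\nabla f+P\bu,\qquad
P\bu=\omega\bu+\int_0^t\nabla\dv\bu.$$
If $\bw|_{t=0}=0$, then
$\|P\bw\|_{L_s((0,\ell),Z)}\le C\ell\|(\pd_t\bw,\nabla^2\bw)\|_{L_s((0,\ell),Z)}$.
Hence the contraction principle solves the problem on an interval whose length $\ell$
does not depend on the data. By the trace theorem $\bu(\ell)\in D_{2,s}\cap D_{6,s}$,
and finitely many such steps reach $T$. The monotonicity of $C_T$ follows by extending
$F$ by zero.
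\end{proof}

\begin{lem}\label{lem:ell}
For $\bw\in\dot H^1_0$, $\pi\in L_2$ and ${\rm Re}\,\zeta\ge0$,
\begin{align}
\|\nabla\bw\|_Y&\le C_\zeta(\|\mu\Delta\bw+\zeta\nabla\dv\bw\|_Z+\|\nabla\bw\|_2),
\label{lame}\\
\|\nabla\bw\|_Y+\|\nabla\pi\|_Z
&\le C(\|\mu\Delta\bw-\nabla\pi\|_Z+\|\dv\bw\|_Y+\|\nabla\bw\|_2).\label{stokes}
\end{align}
\end{lem}

\begin{proof}
Let $\bh=\mu\Delta\bw-\nabla\pi$. Cover $\Omega$ by a large ball $B_0\supset\Omega^c$
and by unit balls $B_j$, $j\ge1$, whose doubles lie in $\Omega$ and have bounded
overlap. On $G_j=\Omega\cap2B_j$ subtract from $\pi$ its mean, and for $j\ge1$ do the
same with $\bw$. The inequalities of Poincar\'e and Ne\v cas then bound
$\|\bw\|_{H^1_2(G_j)}+\|\pi\|_{L_2(G_j)}$ by $C\|(\nabla\bw,\bh)\|_{L_2(G_j)}$.
Multiply $(\bw,\pi)$ by a cut-off function and apply (B) with $q=2$. Since
$H^1_2\subset L_6$, we may repeat this with a smaller cut-off and $q=6$. For $q=2,6$ we
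obtain
$$\|\nabla\bw\|_{H^1_q(\Omega\cap B_j)}+\|\nabla\pi\|_{L_q(\Omega\cap B_j)}
\le C(\|\bh\|_{L_q(G_j)}+\|\dv\bw\|_{H^1_q(G_j)}+\|\nabla\bw\|_{L_2(G_j)}),$$
uniformly in $j$. Summing the $q$-th powers and using $\ell_2\subset\ell_q$ gives
\eqref{stokes}. The proof of \eqref{lame} is the same, without $\pi$.
\end{proof}

We now introduce the operator which damps the density. Let
$$a(\bw,\bw')=\mu(\nabla\bw,\nabla\bw')+\kappa(\dv\bw,\dv\bw').$$
For $h\in L_2$, the Lax-Milgram theorem gives a unique $Wh\in\dot H^1_0$ such that
\begin{equation}\label{W}
a(Wh,\bw')=(h,\dv\bw')\qquad\text{for all $\bw'\in\dot H^1_0$}.
\end{equation}
Thus $LWh=\nabla h$, and with \eqref{lame} we have
\begin{equation}\label{West}
\|Wh\|_6+\|\nabla Wh\|_2\le C\|h\|_2,\qquad\|\nabla Wh\|_Y\le C\|h\|_Y.
\end{equation}
In particular $K=\dv W$ is a bounded operator on $L_2$ and on $Y$.

\begin{lem}\label{lem:K}
There is $c>0$ such that $\|e^{-tK}h\|_Y\le Ce^{-ct}\|h\|_Y$ for all $t\ge0$ and
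$h\in Y$.
\end{lem}

\begin{proof}
As $K$ is bounded, it suffices to show that $\lambda+K$ is bijective on the
complexification of $Y$ whenever ${\rm Re}\,\lambda\ge0$. Choosing $\bw'$ in \eqref{W}
with $\dv\bw'=h$ according to (C), we find $\|h\|_2\le C\|\nabla Wh\|_2$. Therefore
$$(h,Kh)=a(Wh,Wh)\ge C^{-1}\|h\|_2^2,$$
and $\lambda+K$ is bijective on $L_2$. It remains to see that $h\in Y$ if $h\in L_2$
and $f=(\lambda+K)h\in Y$. With $\bw=Wh$ we have
$$\lambda h+\dv\bw=f,\qquad L\bw=\nabla h.$$
If $\lambda\ne0$, then
$\mu\Delta\bw+(\kappa+\lambda^{-1})\nabla\dv\bw=\lambda^{-1}\nabla f\in Z$. So
\eqref{lame} gives $\nabla\bw\in Y$, and $h=\lambda^{-1}(f-\dv\bw)\in Y$. If
$\lambda=0$, then $\dv\bw=f\in Y$ and $\mu\Delta\bw-\nabla h=-\kappa\nabla f\in Z$. So
\eqref{stokes} gives $\nabla h\in Z$, and again $h\in Y$.
\end{proof}

\section{Estimates of the nonlinear terms}

To $U,U'\in\BE_p(T)$ we associate $z=(\eta,\bk)$ and $z'=(\eta',\bk')$ by \eqref{lag}.
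These are continuous with values in $Y$, and for $t_0\le t$,
\begin{equation}\label{z}
\|(z-z')(t)\|_Y\le\|(z-z')(t_0)\|_Y+\int_{t_0}^tM_{U-U'}\,ds.
\end{equation}
Fix $\delta>0$ so small that $\|z\|_Y\le\delta$ implies $|\eta|\le1/2$ and
$|\bk|\le1/2$ pointwise, where $|\bk|$ is the operator norm.

\begin{lem}\label{lem:non}
At almost every time at which $\|z\|_Y\le\delta$ and $\|z'\|_Y\le\delta$,
$$\|\CN(U)-\CN(U')\|_{X\cap L_r}\le C(\|z\|_YM_{U-U'}+\|z-z'\|_YM_{U'}).$$
\end{lem}

\begin{proof}
Let $\varphi,\psi$ stand for smooth functions of $z$ vanishing at $z=0$, and let $\pd$
stand for a space derivative. By \eqref{non}, $f(U)$ is a sum of terms
$\varphi(z)\pd u_j$, and each component of $\bg(U)$ is a sum of terms
$$\varphi(z)\pd_tu_j,\quad\varphi(z)\pd^2u_j,\quad\varphi(z)\pd\eta,\quad
\pd(\varphi(z))\,\pd u_j,\quad\psi(z)\,\pd(\varphi(z))\,\pd u_j.$$
Since $|\nabla(\varphi(z)-\varphi(z'))|\le C(|\nabla(z-z')|+|z-z'||\nabla z'|)$, we have
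$$\|\varphi(z)-\varphi(z')\|_Y\le C\|z-z'\|_Y,\qquad\|\varphi(z)\|_Y\le C\|z\|_Y.$$
Moreover $Y\subset L_2\cap L_\infty$ and $L_1\cap L_2\subset L_r$, so that
$$\|h_1h_2\|_Y\le C\|h_1\|_Y\|h_2\|_Y,\qquad
\|h_1h_2\|_{Z\cap L_r}\le C\|h_1\|_Y\|h_2\|_Z.$$
In each term take the difference one factor at a time. Placing $\varphi(z)$, $\psi(z)$
and $\pd u_j$ in $Y$ and the remaining factor in $Z$ gives the assertion.
\end{proof}

\section{A priori estimates for the linearized equations}

The first lemma says that the work of the force controls the full maximal regularity
norm.

\begin{lem}\label{lem:diss}
If $U\in\BE_2(T)$ solves \eqref{lin} with $U_0=0$, then
$$\sup_{t<T}\|U(t)\|_Z^2+\int_0^TM_U^2\,dt\le CQ,\qquad
Q=\int_0^T\bigl(\|F\|_X^2+|(F,U)|\bigr)\,dt.$$
\end{lem}

\begin{proof}
We say that $h$ is \emph{controlled in} a space $E$ if $\int_0^T\|h\|_E^2\,dt\le CQ$.

\smallskip\noindent
\emph{Step 1: energy identities.} Testing \eqref{lin} with $U$, and its second equation
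with $\pd_t\bu$, we get
\begin{gather*}
\frac12\frac d{dt}\|U\|_2^2+a(\bu,\bu)=(F,U),\\
\|\pd_t\bu\|_2^2+\frac d{dt}\Bigl\{\frac12a(\bu,\bu)-(\eta,\dv\bu)\Bigr\}
=(\bg,\pd_t\bu)-(\pd_t\eta,\dv\bu).
\end{gather*}
The first identity shows that $\sup_t\|U\|_2^2\le CQ$ and that $\nabla\bu$ is
controlled in $L_2$. Hence so is $\pd_t\eta=f-\dv\bu$. The expression in braces
vanishes at $t=0$ and is at least $-C\|\eta\|_2^2\ge-CQ$. Integrating the second
identity, we conclude that
\begin{equation}\label{step1}
\text{$\nabla\bu$ and $\pd_tU$ are controlled in $L_2$.}
\end{equation}

\noindent
\emph{Step 2: removing the time average.} Put
$$h^\sharp(t)=h(t)-\int_0^te^{s-t}h(s)\,ds.$$
This operation has norm at most $2$ on $L_2((0,T),E)$ for any Banach space $E$. Since
$U_0=0$, integration by parts gives
\begin{equation}\label{sharp}
U^\sharp(t)=\int_0^te^{s-t}\pd_sU(s)\,ds,\qquad
\pd_tU^\sharp=(\pd_tU)^\sharp=\pd_tU-U^\sharp.
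\end{equation}
Thus $U^\sharp=(\eta^\sharp,\bu^\sharp)\in\BE_2(T)$ solves \eqref{lin} with force
$F^\sharp$ and zero initial data. By \eqref{step1} and \eqref{sharp}, the functions
$\nabla\bu^\sharp$, $\pd_tU^\sharp$ and also $U^\sharp$ itself are controlled in $L_2$.
By the Sobolev inequality, $\bu^\sharp$ is controlled in $Z$.

\smallskip\noindent
\emph{Step 3: decoupling.} Let $\bw=\bu^\sharp-W\eta^\sharp$. By \eqref{West}, $\bw$
belongs to $H^1_2((0,T),L_6)\cap L_2((0,T),H^2_6)$. It vanishes on $\Gamma$ and at
$t=0$, and the equations for $U^\sharp$ read
\begin{equation}\label{dec}
L\bw=\pd_t\bu^\sharp-\bg^\sharp,\qquad
\pd_t\eta^\sharp+K\eta^\sharp=f^\sharp-\dv\bw.
\end{equation}
By Step 2 and \eqref{West}, $\nabla\bw$ is controlled in $L_2$, while $\bw$ and
$W\pd_t\eta^\sharp$ are controlled in $L_6$. Write the first equation in \eqref{dec} as
$$(\pd_t+\omega-L)\bw=\bg^\sharp-W\pd_t\eta^\sharp+\omega\bw.$$
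By (A), $\pd_t\bw$ is controlled in $L_6$. Therefore
$\pd_t\bu^\sharp=\pd_t\bw+W\pd_t\eta^\sharp$ is controlled in $L_6$, hence in $Z$.
Now the first equation in \eqref{dec} and \eqref{lame} show that $\nabla\bw$ is
controlled in $Y$. The second equation, Duhamel's formula and Lemma \ref{lem:K} then
show that $\eta^\sharp$ and $\pd_t\eta^\sharp$ are controlled in $Y$. Altogether,
$\pd_tU=U^\sharp+\pd_tU^\sharp$ is controlled in $X$.

\smallskip\noindent
\emph{Step 4: space derivatives.} At almost every time,
$$\dv\bu=f-\pd_t\eta,\qquad
\mu\Delta\bu-\nabla\eta=\pd_t\bu-\bg-\kappa\nabla(f-\pd_t\eta).$$
Hence \eqref{stokes} gives $M_U\le C(\|\pd_tU\|_X+\|F\|_X+\|\nabla\bu\|_2)$, and so
$\int_0^TM_U^2\,dt\le CQ$. Finally, by \eqref{sob},
$\|U(t)\|_6^2\le2\int_0^t\|U\|_6\|\pd_sU\|_6\,ds\le CQ$.
\end{proof}

The second lemma handles the low frequencies.

\begin{lem}\label{lem:split}
Let $U\in\BE_p(T)$ solve \eqref{lin} with $U_0\in L_r$ and $F\in L_1((0,T),L_r)$. Then
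for almost every $t$ and all $0<R\le1$,
$$\|U(t)\|_2\le CR^{-1}M_U(t)
+CR^{2\alpha}\Bigl(\|U_0\|_r+\int_0^t(\|F\|_r+M_U)\,ds\Bigr).$$
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function which vanishes near $\Omega^c$ and equals $1$ outside a
ball. Extended by zero, $\chi U$ solves the differential equations in \eqref{lin} on
$\BR^3$ with the force
$$\tilde F=\chi F+\bigl(\bu\cdot\nabla\chi,\ \eta\nabla\chi+\chi L\bu-L(\chi\bu)\bigr).$$
The added terms are linear in $(U,\nabla\bu)$ with compactly supported coefficients.
So \eqref{sob} gives
$$\|\tilde F\|_{L_r(\BR^3)}\le C(\|F\|_r+M_U),\qquad
\|(1-\chi)U\|_2+\|\nabla(\chi U)\|_2\le CM_U.$$
The Fourier transform of $\chi U$ satisfies
$$\pd_t\widehat{\chi U}+A(\xi)\widehat{\chi U}=\widehat{\tilde F},\qquad
A(\xi)=\begin{pmatrix}0&i\xi^\top\\ i\xi&\mu|\xi|^2\bI+\kappa\xi\xi^\top\end{pmatrix}.$$
The Hermitian part of $A(\xi)$ is nonnegative, so $|e^{-tA(\xi)}|\le1$. Let
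$1/r+1/r'=1$. By Duhamel's formula and the Hausdorff-Young inequality,
$$\|\widehat{\chi U}(t)\|_{L_{r'}(\BR^3)}
\le C\Bigl(\|U_0\|_r+\int_0^t(\|F\|_r+M_U)\,ds\Bigr).$$
On $|\xi|\le R$, H\"older's inequality bounds the $L_2$ norm of $\widehat{\chi U}(t)$ by
$CR^{3(1/r-1/2)}=CR^{2\alpha}$ times this quantity. On $|\xi|>R$ the $L_2$ norm is at
most $CR^{-1}\|\nabla(\chi U)\|_2$. Plancherel's theorem finishes the proof.
\end{proof}

Together, the two lemmas give the global linear estimate.

\begin{thm}\label{thm:lin}
If $N=\|U_0\|_\CJ+[\,\|F\|_{X\cap L_r}]$ is finite, then the solution of \eqref{lin} on
$(0,\infty)$ given by Lemma \ref{lem:loc} with $s=p$ satisfies
$$\|U_0\|_X+\sup_{t>0}\wt^\beta\|U(t)\|_Z+[M_U]\le C_0N,$$
where $C_0$ does not depend on $U_0$ and $F$.
\end{thm}

\begin{proof}
Let $1\le\tau<T<\infty$, where $\tau$ will be chosen below. By Lemma \ref{lem:loc} and
\eqref{holder},
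\begin{equation}\label{short}
\sup_{t\le\tau}\|U(t)\|_X\le C_\tau N,\qquad\|M_U\|_{L_p(0,1)}\le CN.
\end{equation}
Since $\beta>1/2$, we have $t^{\beta-1}U\in L_2((0,T),X)$. Thus $t^\beta U$ lies in
$\BE_p(T)$ and solves \eqref{lin} with zero initial data and with the force
$$t^\beta F+\beta t^{\beta-1}U\in L_2((0,T),X).$$
By existence in $\BE_2(T)$ and uniqueness in $\BE_p(T)\supset\BE_2(T)$, we have
$t^\beta U\in\BE_2(T)$. As $t^\beta M_U\le M_{t^\beta U}+t^{\beta-1}\|U\|_X$, the number
$$m=\sup_{t<T}t^\beta\|U(t)\|_Z+\|t^\beta M_U\|_{L_2(0,T)}$$
is finite, and Lemma \ref{lem:diss} applied to $t^\beta U$ yields
$$m^2\le C\int_0^T\bigl(t^{2\beta}\|F\|_X^2+t^{2\beta}|(F,U)|
+t^{2\beta-2}\|U\|_X^2+t^{2\beta-1}\|U\|_2^2\bigr)\,dt.$$
Here $|(F,U)|\le C\|F\|_{6/5}\|U\|_6\le C\|F\|_{X\cap L_r}M_U$. In the last two terms we
use \eqref{short} for $t\le\tau$ and \eqref{sob} for $t>\tau$. This gives
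\begin{equation}\label{m}
m^2\le C_\tau N^2+CNm+C\tau^{-2}m^2+C\int_\tau^Tt^{2\beta-1}\|U\|_2^2\,dt.
\end{equation}

By \eqref{short} and $\beta>1/2$ we have $\int_0^T(\|F\|_r+M_U)\,dt\le C(N+m)$. Fix
$\gamma$ with $\beta/\alpha<\gamma<1$. Lemma \ref{lem:split} with $R=t^{-\gamma/2}$
shows that for $1\le t<T$,
$$\|U(t)\|_2^2\le Ct^\gamma M_U(t)^2+Ct^{-2\gamma\alpha}(N+m)^2.$$
Consequently
$$\int_\tau^Tt^{2\beta-1}\|U\|_2^2\,dt
\le C\tau^{-(1-\gamma)}m^2+C\tau^{-2(\gamma\alpha-\beta)}(N+m)^2.$$
Insert this in \eqref{m}. Every coefficient of $m^2$ on the right is a negative power of
$\tau$ times a constant independent of $\tau$ and $T$. Fixing $\tau$ large, we obtain
$m\le CN$. Let $T\to\infty$ and add \eqref{short}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lag}]
Let $\BX$ consist of those $U$ which belong to $\BE_p(T)$ for all $T<\infty$ and have
finite norm $\|U\|_\BX=\|U(0)\|_X+[M_U]$. By \eqref{holder} this norm dominates the norm
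of each $\BE_p(T)$, so $\BX$ is a Banach space. By \eqref{holder} and \eqref{z},
\begin{equation}\label{zX}
\sup_{t>0}\|z\|_Y\le C\|U\|_\BX,\qquad\sup_{t>0}\|z-z'\|_Y\le C\|U-U'\|_\BX.
\end{equation}
Hence, on a small ball of $\BX$, Lemma \ref{lem:non} gives
$$[\,\|\CN(U)-\CN(U')\|_{X\cap L_r}]\le C(\|U\|_\BX+\|U'\|_\BX)\|U-U'\|_\BX.$$
Also $\CN(0)=0$. Consider the map sending $U$ to the solution of \eqref{lin} with data
$U_0$ and force $\CN(U)$. If $\epsilon_0$ is small, Theorem \ref{thm:lin} shows that it
is a contraction of the ball $\|U\|_\BX\le2C_0\|U_0\|_\CJ$ into itself. Its fixed point
$U$ satisfies the asserted estimate, again by Theorem \ref{thm:lin}, and we may assume
that $\sup_t\|z\|_Y\le C\epsilon_0\le\delta/2$.

Now let $U'\in\BE_p(T)$ be any solution with the same data. Let $t_0$ be the largest
time such that $U=U'$ on $[0,t_0]$, and suppose that $t_0<T$. Then $z'(t_0)=z(t_0)$, so
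$\|z'\|_Y\le\delta$ on $I=(t_0,t_0+\ell)$ for small $\ell\le1$. Apply Lemma
\ref{lem:loc} to $U-U'$ on $I$, and then Lemma \ref{lem:non} and \eqref{z}. We get
$$\|M_{U-U'}\|_{L_p(I)}\le C\bigl(\epsilon_0+\|M_{U'}\|_{L_p(I)}\bigr)
\|M_{U-U'}\|_{L_p(I)},$$
with $C$ independent of $U'$, $t_0$ and $\ell$. Take $\epsilon_0$ with
$C\epsilon_0\le1/2$. For small $\ell$ it follows that $U=U'$ on $I$, which contradicts
the choice of $t_0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:S}}

We first record the chain rule. Suppose that the maps $\Phi_t$ in \eqref{lag} are $C^1$
diffeomorphisms of $\Omega$ which are bi-Lipschitz uniformly in $t\in(0,T)$, and that
$\bu\in L_1((0,T),L_\infty)\cap L_\infty((0,T),L_2)$. Then composition with $\Phi_t$ or
$\Phi_t^{-1}$ is bounded on $Z$ and on $Y$, uniformly in $t$, and
\begin{equation}\label{chain}
(\nabla h)\circ\Phi_t=\nabla_\bk(h\circ\Phi_t),\qquad
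(\pd_th)\circ\Phi_t=(\pd_t-\bu\cdot\nabla_\bk)(h\circ\Phi_t)
\end{equation}
whenever $h$ or $h\circ\Phi_t$ belongs to $H^1_p((0,T),L_2)\cap L_p((0,T),H^1_2)$.
Indeed, $\Phi_t$ and $\Phi_t^{-1}$ are absolutely continuous in $t$, so \eqref{chain}
holds if the function in question is smooth. The general case follows by approximation,
all terms converging in $L_{1,{\rm loc}}$. By \eqref{chain}, problem \eqref{NS} for
$(\theta,\bv)$ is equivalent to \eqref{lin} with $F=\CN(U)$ for
$U=(\theta,\bv)\circ\Phi_t$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Let $U$ be the solution of Theorem \ref{thm:lag}. The displacement
$\int_0^t\bu\,ds$ is $C^1$ in $\overline\Omega$, vanishes on $\Gamma$, and has gradient
$\bk$ with $|\bk|\le1/2$. Its extension by zero is therefore Lipschitz on $\BR^3$ with
constant $1/2$. By the contraction principle, $\Phi_t$ is a bijection of $\BR^3$, and
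$\Phi_t$ and $\Phi_t^{-1}$ have Lipschitz constants at most $2$. Since $\Phi_t$ fixes
$\Omega^c$ pointwise, it restricts to a $C^1$ diffeomorphism of $\Omega$.

Thus $(\theta,\bv)=U\circ\Phi_t^{-1}$ solves \eqref{NS}. The norms $\|z\|_Y$ and
$\|\bu\|_Z$ are bounded in time, so $\|\nabla_\bk\bu\|_Y\le CM_U$ by the product
estimates of Sect.~4, and
$$\|\bu\cdot\nabla_\bk U\|_Z
\le C(\|\bu\|_\infty\|\nabla\eta\|_Z+\|\bu\|_Z\|\nabla\bu\|_\infty)\le CM_U.$$
Hence \eqref{chain} and \eqref{sob} give $\|(\theta,\bv)\|_Z\le C\|U\|_Z$ and
$$\|(\theta,\bv)\|_6+\|\nabla\theta\|_Z+\|\nabla\bv\|_Y+\|\pd_t(\theta,\bv)\|_Z
\le CM_U.$$
So $(\theta,\bv)$ is in the class \eqref{class}. Using $Z\subset L_{2+\sigma}$,
$b<\beta$ and \eqref{holder}, we obtain
$$\CE_T(\theta,\bv)\le C\Bigl(\sup_{t>0}\wt^\beta\|U(t)\|_Z+[M_U]\Bigr)
\le C\|U_0\|_\CJ.$$

\emph{Uniqueness.} Let $(\theta',\bv')$ be any solution in the class \eqref{class} with
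the same data. The extension of $\bv'$ by zero lies in $L_1((0,T),H^1_\infty(\BR^3))$.
Its flow $\Phi'_t$ is thus uniformly bi-Lipschitz and fixes $\Omega^c$, and it is $C^1$
in $\Omega$ because $H^2_6\subset C^1(\overline\Omega)$. Let
$$U'=(\eta',\bu')=(\theta',\bv')\circ\Phi'_t,\qquad
S=(\nabla\bv')\circ\Phi'_t\in L_p((0,T),Y).$$
Then $\Phi'_t$ is the map \eqref{lag} associated with $\bu'$, and
$$\pd_t\bk'=(\bI+\bk')S,\quad\bk'(0)=0,\qquad
\pd_t\eta'=-(1+\eta')\operatorname{tr}S,\quad\eta'(0)=\theta_0.$$
These are linear ordinary differential equations in the Banach algebra $Y$. Hence
$\bk',\eta'\in H^1_p((0,T),Y)$, and $\nabla\bu'=\pd_t\bk'\in L_p((0,T),Y)$. Moreover
$$\pd_t\bu'=(\pd_t\bv'+\bv'\cdot\nabla\bv')\circ\Phi'_t\in L_p((0,T),Z),$$
because $\bv'\in L_\infty((0,T),Z)$ and $\nabla\bv'\in L_p((0,T),L_\infty)$. So
$U'\in\BE_p(T)$, and Theorem \ref{thm:lag} gives $U'=U$. It follows that
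$\Phi'_t=\Phi_t$ and $(\theta',\bv')=(\theta,\bv)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
Here $1<r<6/5$ and $\alpha=3/(2(2+\sigma))$. If $p=2$, then $b<\alpha$. If
$p=1+\sigma$, then $b=\alpha-1/2$. In both cases $0\le b<\alpha+1/2-1/p$. By Remark
\ref{rem:trace}, the hypothesis gives $\|(\theta_0,\bv_0)\|_\CJ\le C\epsilon^2$. For
small $\epsilon$, independent of $T$, Theorem \ref{thm:main} therefore provides a
unique solution, and $\CE_T(\theta,\bv)\le C\epsilon^2\le\epsilon$.
\end{proof}

\section{Comments on the proof}

The inequality $\beta>1/2$ is used at both ends of the time axis. Near $t=0$ it makes
$t^{\beta-1}$ square integrable, so that $t^\beta U$ falls under the $L_2$ in time
theory even when $p<2$. Near $t=\infty$ it makes $M_U$ integrable, which bounds both the
deformation $\bk$ and the effect of the obstacle in Lemma \ref{lem:split}. There is room
for such a $\beta$ because the exponent $\alpha$ can exceed $1/2$ in three dimensions.
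In two dimensions the corresponding exponent is $1/r-1/2\le1/2$, and our argument, like
that of \cite{S}, does not apply.

The only spectral information we needed is Lemma \ref{lem:K}. Since $K$ is bounded, it
was enough to invert $\lambda+K$ for each $\lambda$ separately, with no estimate
uniform in $\lambda$. The method does not reprove the full family of $L_p$-$L_q$ decay
estimates of \cite{KS,ES2}; it shows that Theorem \ref{thm:S} is independent of them.

\end{document}
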